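\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cA}{\mathcal A}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\md}{\mathrm d}
\DeclareMathOperator*{\osc}{osc}

\title{Krylov--Safonov estimates for degenerate diffusions\\
whose drift may vanish on the boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Krylov--Safonov estimate for square-root diffusions in the
orthant with a measurable diffusion matrix, without assuming that the
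drift points strictly inward. The estimate holds for every continuous
drift, and for measurable drifts that are small wherever they are not
bounded away from zero. For a continuous diffusion matrix we find the
exact admissible size of the drift. We also show that this threshold
does not yield estimates in terms of ellipticity alone.
\end{abstract}

\section{Introduction}

Let $X=(X_t,\Prob^x)$ be a time-homogeneous strong Markov process with
continuous paths in $\R^n_+=[0,\infty)^n$ that solves the local
martingale problem for
\begin{equation}\label{eq:L}
\cL=\frac12\sum_{i,j=1}^n a^{ij}(x)\sqrt{x^ix^j}\,\partial_{ij}
+\sum_{i=1}^n b^i(x)\partial_i .
\end{equation}
The coefficients are Borel and locally bounded, and $a$ is symmetric and
nonnegative definite. On an enlarged probability space there is a
continuous local martingale $M$ such that
\begin{equation}\label{eq:SDE}
\md X^i_t=b^i_t\,\md t+\sqrt{X^i_t}\,\md M^i_t,\qquad
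\md\langle M\rangle_t=a_t\,\md t,
\end{equation}
where $a_t=a(X_t)$ and $b_t=b(X_t)$.

Zhang and Du \cite{ZD} proved that the harmonic and caloric functions of
$X$ are H\"older continuous up to the boundary if $a$ is locally
uniformly elliptic and each $b^i$ has a positive lower bound near the
face $\{x^i=0\}$. The last hypothesis rules out absorbing faces. It also
rules out branching systems without immigration, whose drift vanishes at
the origin. It cannot simply be deleted. For example, if $n=1$, $a=2$ and
$b=\mathbf 1_{\{x>0\}}$, the process may rest at $0$ but never reaches
$0$ from elsewhere, so that $\mathbf 1_{\{0\}}$ is harmonic. The purpose
of this paper is to find what can replace it.

Let $D$ be relatively open in $\R^n_+$ and let $Q=[0,1)\times D$. We
study bounded Borel functions $u$ on $Q$ that satisfy the local form of
the condition used in \cite{ZD}:
\begin{itemize}
\item[(\textbf U)] for some bounded Borel function $f$ on $Q$, the process
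\[
u(t+s\wedge\tau,X_{s\wedge\tau})+\int_0^{s\wedge\tau}f(t+r,X_r)\,\md r,
\qquad s\ge0,
\]
is a $\Prob^x$-martingale whenever $O\Subset Q$ is relatively open,
$(t,x)\in O$, and $\tau$ is the exit time of $(t+s,X_s)$ from $O$.
\end{itemize}
We write $\lambda^{-1}\le a\le\lambda$ for bounds on the eigenvalues of
$a$, and put
\[
\underline b^i(x)=\liminf_{y\to x}b^i(y),\quad
\overline b^i(x)=\limsup_{y\to x}b^i(y),\quad
I(x)=\{i:\ x^i=0,\ \underline b^i(x)\le0\},
\]
where $y=x$ is allowed in the limits. The hypothesis of \cite{ZD} on the
drift says that $I(x)=\emptyset$ for all $x\in D$.

\begin{thm}\label{thm:main}
There are constants $\delta(n,\lambda)>0$ with the following property.
Suppose that
\begin{itemize}
\item[\emph{(\textbf H)}] for every $x\in D$ there is $\lambda\ge1$ such
that $\lambda^{-1}\le a\le\lambda$ near $x$ and
$\overline b^i(x)<\delta(n,\lambda)$ for all $i\in I(x)$.
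\end{itemize}
Then for every compact $S\subset Q$ there are $\alpha\in(0,1)$ and $C>0$,
depending only on $S,Q,a,b$, such that every $u$ satisfying
\emph{(\textbf U)} obeys
\begin{equation}\label{eq:holder}
|u(t,x)-u(s,y)|\le C\big(\|u\|_\infty+\|f\|_\infty\big)
\Big(|t-s|^{\alpha/2}+\max_i\big|\sqrt{x^i}-\sqrt{y^i}\big|^\alpha\Big)
\end{equation}
for all $(t,x),(s,y)\in S$. Here $\|\cdot\|_\infty$ is the supremum norm.
\end{thm}

If $b$ is continuous, then $\overline b^i(x)\le0$ for $i\in I(x)$, so
(\textbf H) places no restriction on the drift. The exponent is then
uniform, and there is a purely analytic statement as well.

\begin{cor}\label{cor:cont}
On $D$, let $a$ be measurable with $\lambda^{-1}\le a\le\lambda$, and let
$b$ be continuous with $|b^i|\le B$ and with $b^i\ge0$ on $\{x^i=0\}$.
Then \eqref{eq:holder} holds with $\alpha=\alpha(n,\lambda,B)$, and $C$
depends only on $n,\lambda,B,S,Q$ and the local modulus of continuity of
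$b$. The same estimate holds for every bounded $u\in C^{1,2}(Q)$ with
$f=-\partial_tu-\cL u$ bounded, without assuming that $X$ exists.
\end{cor}

It is natural to ask how large $\overline b^i(x)$ may be for $i\in I(x)$.
For continuous $a$ there is an exact answer. Given a positive definite
matrix $\bar a$, a nonempty index set $I$ and $\bar b\in[0,\infty)^I$, let
$\bar M$ be a Brownian motion with covariance $\bar a$ and consider
\begin{equation}\label{eq:frozen}
\md\xi^i_t=\bar b^i\,\md t+\sqrt{\xi^i_t}\,\md\bar M^i_t,\qquad i\in I.
\end{equation}
Each equation has a pathwise unique solution, which is nondecreasing in
the initial value \cite[Chapter IX]{RY}. We call $(\bar a,\bar b,I)$
\emph{attainable} if the solution started at $0$ has positive probability
of being at $0$ at some positive time. If $(\bar a^{ij})_{i,j\in I}$ is
diagonal, then $\sum_i4\xi^i/\bar a^{ii}$ is a squared Bessel process,
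and attainability is the Feller-type inequality
\begin{equation}\label{eq:feller}
\sum_{i\in I}2\bar b^i/\bar a^{ii}<1 .
\end{equation}

\begin{thm}\label{thm:sharp}
\emph{(a)} Let $a$ be continuous and positive definite on $D$. Suppose
that the triple $\big(a(x),(\overline b^i(x)\vee0)_{i\in I(x)},I(x)\big)$
is attainable for every $x\in D$ with $I(x)\neq\emptyset$. Then the
conclusion of Theorem \ref{thm:main} holds.

\emph{(b)} If $(\bar a,\bar b,I)$ is not attainable, there is a process
$X$ with $a\equiv\bar a$ for which the indicator of
$\Sigma=\{x:x^i=0\text{ for }i\in I\}$ satisfies \emph{(\textbf U)} with
$f=0$, while $I(x)=I$ and $\overline b^i(x)=\bar b^i$ for $x\in\Sigma$,
$i\in I$.
\end{thm}

One might expect the same threshold to give estimates that use only the
ellipticity of $a$, as the threshold $\delta(n,\lambda)$ does (see
Section \ref{sec:main}). This is false, even if the right side of
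\eqref{eq:feller} is replaced by an arbitrarily small number.

\begin{thm}\label{thm:counter}
For every $\theta\in(0,1)$ there is $\lambda\ge1$ such that, in each of
the two settings below, one can find processes $X_N$ and functions
$u_N:Q\to[0,1]$ with the following properties. On $D$ the coefficients of
$X_N$ are smooth, $a$ is diagonal and $\lambda^{-1}\le a\le\lambda$. The
function $u_N$ satisfies \emph{(\textbf U)} for $X_N$ with $f=0$. The
sequence $(u_N)$ is not locally equicontinuous.
\begin{itemize}
\item[\emph{(a)}] $D=[0,1)^2\times(\frac12,\frac32)$, $a^{11}=a^{22}=2$,
$b^1,b^2\ge0$, $b^1+b^2=\theta$ and $b^3=0$.
\item[\emph{(b)}] $D=[0,1)\times(\frac12,\frac32)^{n-1}$ with
$n=n(\theta)$, $a^{11}=2$, $0\le b^1\le\theta$ and $b^i=0$ for $i\ge2$.
\end{itemize}
\end{thm}

Thus the dependence of $\delta$ on the full ellipticity ratio is
unavoidable for uniform estimates. We do not determine the best value of
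$\delta(n,\lambda)$. Our last result is an application to ergodicity. It
covers processes that are not irreducible.

\begin{thm}\label{thm:inv}
Let the hypotheses of Theorem \ref{thm:main} or of Theorem
\ref{thm:sharp}\emph{(a)} hold with $D=\R^n_+$. Then $X$ is strong Feller
and has at most one invariant probability measure.
\end{thm}

Let us compare these results with earlier work. Under a strictly inward
drift, Athreya, Barlow, Bass and Perkins \cite{ABBP} proved continuity of
harmonic functions, Daskalopoulos and Lee \cite{DL} proved H\"older
estimates for measurable coefficients and one degenerate direction, and
Zhang and Du \cite{ZD} treated the orthant. The results known to us for a
merely nonnegative drift require regular coefficients and restrict the
mixed terms. Bass and Perkins \cite{BP} assume H\"older coefficients and
an almost diagonal matrix. Epstein and Mazzeo \cite{EM} develop a
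Schauder theory for Kimura operators. The boundary estimates of Epstein
and Pop \cite{EP} concern smooth coefficients, with each $b^i$ either
identically zero or strictly positive on its face. For a continuous drift
that vanishes on the boundary the martingale problem can have several
solutions \cite{ABBP}. Corollary \ref{cor:cont} applies to all the strong
Markov ones.

The method of Krylov and Safonov \cite{KS}, which \cite{ZD} follows,
rests on hitting sets of positive volume. Here the process may never
leave the boundary, so such sets need not be hit. We use instead subsets
of a boundary stratum of positive surface measure. The difficulty is that
the process may spend no time on that stratum, so occupation estimates do
not see the target. We argue by induction on scales. A covering argument
halves the density required of the target, at the price of replacing a
hitting probability $p$ by $p^2$. This loss is recovered because the
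process comes close to the stratum many times, and each approach is a new
attempt at a smaller scale. The theorem of \cite{ZD} is not used in the
proof.

Section \ref{sec:main} deduces the H\"older estimates from a hitting
estimate. Section \ref{sec:aux} collects auxiliary results, Section
\ref{sec:stratum} carries out the induction, and Section \ref{sec:hit}
proves the hitting estimate. The counterexamples are in Section
\ref{sec:counter}, and Theorem \ref{thm:inv} is proved in Section
\ref{sec:inv}.

\section{Proof of Theorems \ref{thm:main} and \ref{thm:sharp}(a)}
\label{sec:main}

We use closed versions of the cubes of \cite{ZD}. With
$d(x,y)=\max_i|\sqrt{x^i}-\sqrt{y^i}|$, put
\[
K(x,\rho)=\{y\in\R^n_+:d(x,y)\le\rho\},\qquad
Q(t,x,\rho)=[t,t+\rho^2]\times K(x,\rho).
\]
The hitting estimate holds for any $\R^n_+$-valued solution of
\eqref{eq:SDE} with progressively measurable $a_t,b_t$, Markov or not.
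Its hypothesis involves a cube $K$, an index set $I_0$, and constants
$\lambda\ge1$ and $B,\beta,\delta>0$.
\begin{itemize}
\item[(\textbf H$'$)] Whenever $X_t\in K$,
\begin{equation}\label{eq:bounds}
\lambda^{-1}\le a_t\le\lambda,\quad \max_i|b_t^i|\le B,\quad
b^i_t\ge\beta\ \text{ if $i\notin I_0$ and $K$ meets $\{x^i=0\}$},
\end{equation}
and a fixed one of the following alternatives holds:
\begin{itemize}
\item[(A)] $b^i_t\le\delta$ for $i\in I_0$;
\item[(B)] $\|a_t-\bar a\|\le\delta$ and $b^i_t\le\bar b^i+\delta$ for
$i\in I_0$, where $(\bar a,\bar b,I_0)$ is a given attainable triple with
$\lambda^{-1}\le\bar a\le\lambda$.
\end{itemize}
\end{itemize}
Here $\|\cdot\|$ is the operator norm. The condition passes to smaller
cubes and is invariant under the rescaling $X_t\mapsto r^{-2}X_{r^2t}$.
The coefficients are determined by the paths of $(X,M)$, so we may work
on the canonical space of this pair. There, bounds on the coefficients
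are inherited by regular conditional laws after a stopping time
\cite[Section 6.1]{SV}. We shall therefore apply our estimates at
stopping times without further comment.

Put $R=8\sqrt n$.

\begin{thm}\label{thm:hit}
There is $\delta>0$, depending only on $n,\lambda$ in case \emph{(A)} and
on $n,\lambda,\bar a,\bar b$ in case \emph{(B)}, and there is $\eps_0>0$,
depending in addition on $B,\beta$, such that the following holds. Given
$x_*\in\R^n_+$, $r>0$ and $I_0$, there is a probability measure $\pi$ on
$[3r^2,5r^2]\times K(x_*,Rr)$ with
\[
\Prob\big[(t+s,X_s)\in\Gamma\text{ for some }s<\tau_*\big]\ge\eps_0,
\qquad \tau_*=\inf\{s:d(X_s,x_*)\ge Rr\},
\]
for every process satisfying \emph{(\textbf H$'$)} on $K(x_*,Rr)$ with
$(t,X_0)\in Q(0,x_*,r)$ and every compact
$\Gamma\subset\operatorname{supp}\pi$ with $\pi(\Gamma)\ge1/3$.
\end{thm}

The measure $\pi$ does not depend on the starting point. We define
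$\delta(n,\lambda)$ to be the constant of case (A).

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:sharp}(a)]
Under either hypothesis, (\textbf H$'$) holds on a small cube about each
$x\in D$ with $I_0=I(x)$; if $I(x)=\emptyset$ we use (A). By compactness
there is $\rho\in(0,1)$ such that, for all $(t_*,x_*)\in S$, we have
$Q(t_*,x_*,\rho)\subset Q$ and Theorem \ref{thm:hit} applies whenever
$Rr\le\rho$, with a common $\eps_0$.

Write $Q_r=Q(t_*,x_*,r)$. For $(t,x)\in Q_r$, and any stopping time
$\sigma$ up to which $(t+s,X_s)$ stays in $Q_{Rr}$, we have
\begin{equation}\label{eq:mean}
u(t,x)=\E^x\Big[u(t+\sigma,X_\sigma)+\int_0^\sigma f(t+s,X_s)\,\md s\Big].
\end{equation}
Indeed, (\textbf U) gives this identity for the exit time of an open set
$O\supset Q_{Rr}$ and all starting points in $O$. The strong Markov
property at $\sigma$ then gives \eqref{eq:mean}.

Let $m_-$ and $m_+$ be the infimum and supremum of $u$ on $Q_{Rr}$, and
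shift $\pi$ by $t_*$ in time. Replacing $u$ by $-u$ if necessary, we find
by inner regularity a compact $\Gamma\subset\operatorname{supp}\pi$ with
$\pi(\Gamma)\ge1/3$ on which $u\le(m_-+m_+)/2$. Let $\sigma$ be the least
of $\tau_*$, $t_*+5r^2-t$ and the hitting time of $\Gamma$. Then
\eqref{eq:mean} gives
$u\le m_+-\frac12\eps_0(m_+-m_-)+5r^2\|f\|_\infty$ on $Q_r$. Hence
\[
\osc_{Q_r}u\le(1-\eps_0/2)\osc_{Q_{Rr}}u+5r^2\|f\|_\infty .
\]
Iteration gives
$\osc_{Q_r}u\le C(r/\rho)^\alpha(\|u\|_\infty+\|f\|_\infty)$ for
$r\le\rho$, where $\alpha$ and $C$ depend only on $n$ and $\eps_0$.
Applying this at the earlier of two points of $S$ yields
\eqref{eq:holder}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:cont}]
Choose $\rho$ so that each $b^i$ oscillates by at most $\delta/2$ on the
cubes $K=K(x_*,\rho)$. Then (\textbf H$'$) holds in case (A) with
$I_0=\{i:\sup_Kb^i\le\delta\}$ and $\beta=\delta/2$. This gives the
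stated dependence of the constants.

Now let $u\in C^{1,2}(Q)$ and $\eps>0$. Freezing $a$ near each point and
using a partition of unity, we obtain a continuous $\tilde a(t,x)$, with
$\lambda^{-1}\le\tilde a\le\lambda$, whose operator satisfies
$|\partial_tu+\tilde\cL u|\le\|f\|_\infty+\eps$. Cut off $\tilde a,b$ in
space outside $K$, and freeze $\tilde a$ in time after $t_*+\rho^2$. By
Skorokhod's theorem the resulting equation has weak solutions, and they
stay in $\R^n_+$ by the sign condition on $b$. It\^o's formula gives
\eqref{eq:mean} with $-\partial_tu-\tilde\cL u$ in place of $f$. The
preceding proof now applies, and we let $\eps\to0$.
\end{proof}

\section{Auxiliary results}\label{sec:aux}

\subsection{Moving the process to a boundary stratum}

This subsection uses only \eqref{eq:bounds}.

\begin{lem}\label{lem:exit}
Let \eqref{eq:bounds} hold on $K(x,\rho)$, let $X_0=x$, and let
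$\tau=\inf\{t:d(X_t,x)\ge\rho\}$. Then
$\Prob[\tau\le s\rho^2]\le C_0s$ for $s\le1$, where
$C_0=8n(B^2+\lambda)$.
\end{lem}

\begin{proof}
By scaling, take $\rho=1$. Then
$\E|X^i_{s\wedge\tau}-x^i|^2\le2(B^2+\lambda)(1+\sqrt{x^i})^2s$. At time
$\tau$ some index satisfies
$|X^i_\tau-x^i|=\sqrt{X^i_\tau}+\sqrt{x^i}\ge(1+\sqrt{x^i})/2$. Apply
Chebyshev's inequality.
\end{proof}

Let $r=1$ in the definition of $\tau_*$, and set
\begin{equation}\label{eq:hatx}
I=\{i\in I_0:\sqrt{x_*^i}\le3\},\qquad
\hat x^i=0\ \ (i\in I),\qquad
\sqrt{\hat x^j}=\sqrt{x^j_*}+1\ \ (j\notin I).
\end{equation}

\begin{prop}\label{prop:tube}
Let \eqref{eq:bounds} hold on $K(x_*,R)$. For every $\eps>0$ there is
$p_\eps>0$, depending only on $n,\lambda,B,\beta,\eps$, such that
\[
\Prob[X_T\in K(\hat x,\eps),\ T<\tau_*]\ge p_\eps
\]
whenever $X_0\in K(x_*,1)$ and $T\in[2,3]$.
\end{prop}

\begin{proof}
\emph{Step 1: leaving the repelling faces} (compare
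\cite[Lemma 6.2]{ABBP}). Let $J=\{j\notin I_0:\sqrt{x^j_*}\le3\}$, so
that $b^j_t\ge\beta$ for $j\in J$ and $t\le\tau_*$. Put $s_0=1/(4C_0)$
and $\tau=\inf\{t:d(X_t,X_0)\ge1\}$. Then $\Prob[\tau\le s_0]\le1/4$.

Let $\gamma=\min(1/2,\beta/\lambda)$ and $\zeta\in(0,1)$. For $j\in J$
and $t\le\tau$, the process $(X^j_t+\zeta)^{1-\gamma}$ lies in $[0,26]$
and has drift at least $\frac\beta4(X^j_t+\zeta)^{-\gamma}$. Therefore
\[
\sum_{j\in J}\E\int_0^{s_0\wedge\tau}\mathbf 1_{\{X^j_t<\zeta\}}\,\md t
\le104\,n\beta^{-1}(2\zeta)^\gamma\le s_0/4
\]
for a suitable $\zeta$. Let $\sigma$ be the first time that $X^j\ge\zeta$
for all $j\in J$. It follows that $\Prob[\sigma\le s_0<\tau]\ge1/2$. On
this event $X_\sigma\in K(x_*,2)$, and hence $X^j_\sigma\ge\zeta$ for
every $j\notin I$.

\emph{Step 2: a slanted barrier} (as in \cite{KS}). Condition on the past
at $\sigma$ on that event, and note that $T-\sigma\in[1,3]$. We may
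assume that $\eps\le\sqrt\zeta/2$. On $[\sigma,T]$ let $h$ be affine from
$50n$ to $\eps^2$, and let $\varphi^j$ be affine from
$\sqrt{X^j_\sigma}$ to $\sqrt{\hat x^j}$. Put
\[
\psi(t,x)=1-\frac1{h(t)}\sum_{i\in I}x^i
-\frac1{\eps^2}\sum_{j\notin I}\big(\sqrt{x^j}-\varphi^j(t)\big)^2 .
\]
Then $\psi(\sigma,X_\sigma)\ge1/2$. On $\{\psi\ge0\}$ we have
$d(x,x_*)<R$, and $\sqrt{x^j}\ge\eps$ for $j\notin I$. Until
$\psi(t,X_t)$ vanishes, its drift is therefore bounded by some
$C=C(n,\lambda,B,\eps)$, and its quadratic variation grows at rate at
least
\[
\lambda^{-1}\sum_ix^i(\partial_i\psi)^2\ge c(1-\psi),\qquad
c=(50n\lambda)^{-1}.
\]
Choose $A$ so that $Av^2-3Cv+3c(1-v)\ge0$ on $[0,1]$. Then
$e^{A(t-\sigma)}\psi^3(t,X_t)$, stopped when it vanishes, is a bounded
submartingale. So $\psi$ stays positive up to time $T$ with probability
at least $e^{-3A}/8$. Finally, $\psi(T,x)>0$ implies
$x\in K(\hat x,\eps)$.
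\end{proof}

\subsection{Repeated visits of two model processes}

Let $k,m\ge0$ with $k+m=n$, and write vectors as
$v=(v',v'')\in\R^k\times\R^m$. A set of times is called
\emph{$(\ell,\eta)$-rich} if it contains $\ell$ points whose mutual
distances are at least $4\eta^2$.

We use the occupation-time form of the Krylov--Safonov theorem for
nondegenerate It\^o processes; see \cite[Section 3]{Kr1} and also
\cite[Section 5]{Kr2}. It states that if $M'$ is a continuous martingale
in $\R^k$ with $M'_0=0$ and
$\lambda^{-1}\le\md\langle M'\rangle/\md t\le\lambda$, and if
$F\subset[\rho^2,2\rho^2)\times\{|y|<\rho\}$ is Borel with
$|F|\ge\nu\rho^{k+2}$, then
\begin{equation}\label{eq:krylov}
\E\int_0^\infty\mathbf 1_F(t,M'_t)\,\md t\ge c(k,\lambda,\nu)\rho^2,
\qquad c(k,\lambda,\nu)>0 .
\end{equation}
The case $k=1$ follows from $k=2$ by adding an independent coordinate,
and the case $k=0$ is trivial.

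\begin{lem}\label{lem:model}
Let $\nu>0$. In each of the following cases there is $c>0$ such that, for
every $\ell$, all $\eta\le\eta_0(\ell)$ and every compact
$F\subset[\frac12,4]\times[-1,1]^k$ with $|F|\ge\nu$, the indicated set
is $(\ell,\eta)$-rich with probability at least $c$:
\begin{itemize}
\item[\emph{(a)}] $\{t:(t,M'_t)\in F\}$, with $M'$ as in
\eqref{eq:krylov};
\item[\emph{(b)}] $\{t:(t,\bar M'_t)\in F,\ \xi_t=0\}$, where $\xi$
solves an attainable system \eqref{eq:frozen} driven by $\bar M''$, with
$\xi_0=0$.
\end{itemize}
The constant $c$ and the function $\eta_0>0$ depend only on
$k,\lambda,\nu$ in \emph{(a)}, and on the triple and $\nu$ in
\emph{(b)}.
\end{lem}

\begin{proof}
(a) Split $[\frac12,4)$ into three intervals $[\rho^2,2\rho^2)$ and divide
the space variable by $2\sqrt n$. Then \eqref{eq:krylov} shows that the
set has expected length at least some $c_0>0$. Its length is at most $4$,
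so it is at least $c_0/2$ with probability at least $c_0/8$. A set of
length greater than $8\ell\eta^2$ is $(\ell,\eta)$-rich.

(b) Let $\mathcal Z=\{t>0:\xi_t=0\}$. For every $s>0$ the process
$(s\xi_{t/s},\sqrt s\bar M_{t/s})$ has the law of $(\xi,\bar M)$. Thus
$\Prob[\mathcal Z\cap(0,s)\ne\emptyset]$ does not depend on $s$. It is
positive by attainability, so Blumenthal's law gives $\inf\mathcal Z=0$
almost surely. Scaling and a countable covering also give
$c_1=\Prob[\mathcal Z\cap[1,\frac32]\neq\emptyset]>0$. By the strong
Markov property, $\mathcal Z\cap[1,2]$ is infinite with probability at
least $c_1$.

Write $\bar M'=\Theta\bar M''+W$, where $\Theta$ is a matrix and $W$ is a
nondegenerate Brownian motion independent of $\bar M''$. Fix $A$ with
$\Prob[\sup_{t\le2}|\Theta\bar M''_t|>A]\le c_1/4$. Given an integer
$\ell'$, let $\Omega_0$ be the event that this supremum is at most $A$
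and that $\mathcal Z\cap[1,2]$ contains times $T_1<\dots<T_{\ell'}$ at
least $16\eta^2$ apart. Choose these times successively as early as
possible. Both $\Omega_0$ and the $T_i$ are determined by $\bar M''$, and
$\Prob[\Omega_0]\ge c_1/2$ if $\eta$ is small in terms of $\ell'$.

Let $U$ be independent of $\bar M$ and uniform on $[\frac14,4]$. Given
$\bar M''$, on $\Omega_0$, each point $(UT_i,\sqrt U\bar M'_{T_i})$ has a
density that is bounded below on $[\frac12,4]\times[-1,1]^k$ by a
positive constant depending only on $A$ and $\bar a$. Let $\mathcal N$
count those of these points that lie in $F$, with $\mathcal N=0$ off
$\Omega_0$. Then $\mathcal N\le\ell'$ and $\E\mathcal N\ge c_2\ell'$,
where $c_2>0$ does not depend on $\ell',\eta,F$. Hence
$\Prob[\mathcal N\ge c_2\ell'/2]\ge c_2/2$. Take $\ell'\ge2\ell/c_2$.
This proves the assertion for $(U\xi_{t/U},\sqrt U\bar M_{t/U})$, which
has the law of $(\xi,\bar M)$.
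\end{proof}

\subsection{A covering lemma}

A \emph{dyadic cube of generation} $j\ge0$ is a set
\[
q=(t,y)+[0,4^{-j}]\times[0,2^{-j}]^k,\qquad
t\in4^{-j}\mathbb Z,\quad y\in2^{-j}\mathbb Z^k.
\]
Its backward translates are $q^{(l)}=q-(l4^{-j},0)$. An \emph{$N$-set} is
a finite union of dyadic cubes of generation $N$. When we intersect
$N$-sets, we discard pieces of measure zero. Put $\mu=2^{-k-7}$. The next
lemma is one step of the usual Calder\'on--Zygmund argument.

\begin{lem}\label{lem:cover}
Let $q$ be a dyadic cube, and let $\Gamma\subset q$ be an $N$-set with
$\frac\mu2|q|\le|\Gamma|<\mu|q|$. Let $E'$ be the union of the cubes
$\tilde q^{(2)}$ over all dyadic $\tilde q\subset q$ of generation at
most $N$ with $|\Gamma\cap\tilde q|\ge\mu|\tilde q|$. Then $E'$ is an
$N$-set, and $|E'\cap q|\ge\mu|q|$ or $|E'\cap q^{(1)}|\ge\mu|q|$.
\end{lem}

\begin{proof}
The maximal such cubes $\tilde q$ cover $\Gamma$ and are proper subcubes
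of $q$. The density of $\Gamma$ in each of them is less than
$2^{k+2}\mu$, so their union has measure at least $2^{-k-3}|q|$. The time
interval of $\tilde q$ lies in the concentric fivefold dilate of that of
$\tilde q^{(2)}$. On a line, dilating each of a family of intervals
fivefold multiplies the measure of their union by at most five. Fubini's
theorem gives $|E'|\ge2^{-k-3}|q|/5\ge2\mu|q|$. It remains to note that
$E'\subset q\cup q^{(1)}$.
\end{proof}

\section{Hitting probability of sets in a stratum}\label{sec:stratum}

Let $\cP_\delta$ be the class of processes $(Y_t,\Xi_t)_{t\ge t_0}$ in
$\R^k\times\R_+^m$ of the form
\[
\md Y_t=e_t\,\md t+\md M'_t,\qquad
\md\Xi^i_t=b^i_t\,\md t+\sqrt{\Xi^i_t}\,\md(M''_t)^i,\qquad
\md\langle M\rangle_t=a_t\,\md t,
\]
where $M_{t_0}=0$ and, at all times, $\lambda^{-1}\le a_t\le\lambda$,
$\max_j|e_t^j|\le\delta$, and (A) or (B) holds with $I_0$ equal to the
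set of all $m$ indices of $\Xi$. If $m=0$ we use (A). This class is
stable under translations in $(t,y)$, under conditioning at stopping
times, and under the rescalings $(r^{-1}Y_{r^2t},r^{-2}\Xi_{r^2t})$ with
$r\le1$. Constants in this section may depend on $k,m,\lambda$ and, in
case (B), on $\bar a,\bar b$.

Put $Z_t=\sum_i\Xi^i_t$ and $q_0=[0,1]^{1+k}$. We consider initial values
with
\begin{equation}\label{eq:start}
(t_0,Y_{t_0})\in q_0^{(2)}\cup q_0^{(3)}=[-3,-1]\times[0,1]^k,
\qquad Z_{t_0}\le\kappa .
\end{equation}
It is essential that $p$ and $\kappa$ in the next lemma do not depend on
$\ell$.

\begin{lem}\label{lem:visits}
There are $p,\kappa\in(0,1)$ such that for every $\ell\ge1$ one can find
$N_0\ge2$ and $\delta>0$ with the following property, where
$\eta=2^{-N_0}$. If $E\subset[-\frac12,1]\times[0,1]^k$ is an $N_0$-set
with $|E|\ge\mu/2$, and a process in $\cP_\delta$ satisfies
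\eqref{eq:start}, then
\[
\Prob\big[\{t:(t,Y_t)\in E,\ Z_t\le\kappa\eta^2\}
\text{ is $(\ell,\eta)$-rich}\big]\ge2p .
\]
\end{lem}

\begin{proof}
Translate $(t_0,Y_{t_0})$ to the origin, so that
$E\subset[\frac12,4]\times[-1,1]^k$. Let $F$ be obtained by shrinking the
spatial factor of each cube of $E$ by one half about its center. Then
$|F|\ge2^{-k-1}\mu$, and
\begin{equation}\label{eq:margin}
(t,y)\in F,\quad|z-y|_\infty\le\eta/4\quad\Longrightarrow\quad(t,z)\in E.
\end{equation}
Take $c$ from Lemma \ref{lem:model} with $\nu=2^{-k-1}\mu$, put $p=c/4$,
and choose $N_0$ with $\eta\le\eta_0(\ell)$.

\emph{Case} (A). The drift of $Z$ is at most $m\delta$, and
$\md\langle Z\rangle_t\ge\lambda^{-1}Z_t\,\md t$. Put
\[
\kappa=\frac p{8\lambda},\qquad G=\frac1{\kappa\eta^2},\qquad
g(t)=\Big(\frac1G+\frac{(1/2-t)^+}{2\lambda}\Big)^{-1}.
\]
Since $g'\le g^2/(2\lambda)$ and $g\le G$, It\^o's formula shows that
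$1-e^{-g(t)Z_t}+Gm\delta(4-t)$ is a nonnegative supermartingale on
$[0,4]$. Its initial value is at most $4\lambda\kappa+4Gm\delta$. By the
maximal inequality,
\[
\Prob\Big[\sup_{1/2\le t\le4}Z_t>\kappa\eta^2\Big]
\le8\lambda\kappa+8Gm\delta\le2p
\]
for small $\delta$. We also have $|Y_t-M'_t|_\infty\le4\delta\le\eta/4$
on $[0,4]$ for small $\delta$. Lemma \ref{lem:model}(a) and
\eqref{eq:margin} finish this case.

\emph{Case} (B). The process $\bar M=\int\bar a^{1/2}a_t^{-1/2}\,\md M_t$
is a Brownian motion with covariance $\bar a$, and
\begin{equation}\label{eq:close}
\md\langle M-\bar M\rangle_t/\md t=(a_t^{1/2}-\bar a^{1/2})^2\le\delta .
\end{equation}
Let $\xi$ and $\hat\xi$ solve \eqref{eq:frozen}, driven by $\bar M''$,
from $0$ and from $(\kappa,\dots,\kappa)$ respectively. Attainability
forces $2\bar b^i<\bar a^{ii}$. Hence each $\hat\xi^i$ hits zero, at a
time whose law is that of $\kappa$ times a fixed finite random variable.
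By comparison and pathwise uniqueness, $\hat\xi^i=\xi^i$ from then on.
Fix $\kappa$, independently of $\ell$, so that $\hat\xi=\xi$ on
$[\frac12,\infty)$ with probability at least $1-p$.

We compare $\Xi$ with $\hat\xi$ by the method of Yamada and Watanabe
\cite{YW}. The difference $\Delta=\Xi^i-\hat\xi^i$ satisfies
$\Delta_0\le0$, has drift at most $\delta$, and
$\md\langle\Delta\rangle_t\le(2\lambda|\Delta_t|+2\delta\hat\xi^i_t)\,\md t$.
For $\eps>0$ take a convex $\phi\in C^2(\R)$ that vanishes on
$(-\infty,0]$, with $\phi''$ bounded, $0\le\phi'\le1$,
$\phi(v)\ge v^+-\eps$ and $|v|\phi''(v)\le\eps$. For stopping times
$\sigma\le4$, It\^o's formula gives
\[
\E\Delta_\sigma^+\le\eps+4\delta+4\lambda\eps
+4\delta\|\phi''\|_\infty(1+4\bar b^i).
\]
Stop when $\Delta$ reaches a given positive level, and let first $\delta$
and then $\eps$ tend to zero. This shows that
$\sup_{t\le4}\Delta_t^+\to0$ in probability as $\delta\to0$, uniformly
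over the class. Together with \eqref{eq:close}, it follows that for small
$\delta$, with probability at least $1-p$,
\[
Z_t\le\sum_i\hat\xi^i_t+\kappa\eta^2
\quad\text{and}\quad|Y_t-\bar M'_t|_\infty\le\eta/4
\qquad\text{for all }t\le4 .
\]
Now apply Lemma \ref{lem:model}(b) and \eqref{eq:margin}.
\end{proof}

\begin{prop}\label{prop:stratum}
There are $p,\kappa,\delta>0$ such that, for every process in
$\cP_\delta$ satisfying \eqref{eq:start} and every compact
$\Gamma\subset q_0$ with $|\Gamma|\ge\mu$,
\[
\Prob[(t,Y_t)\in\Gamma\text{ and }\Xi_t=0\text{ for some }t]\ge p .
\]
\end{prop}

\begin{proof}
Take $p,\kappa$ from Lemma \ref{lem:visits}, choose $\ell$ with
$(1-p^2)^\ell\le p$, and then take $N_0,\eta,\delta$ from that lemma. Say
that the process \emph{$N$-hits} a set if $(t,Y_t)$ belongs to it at a
time when $Z_t\le\kappa4^{-N}$. We prove the following by induction on
$N\ge0$.
\begin{itemize}
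\item[$(\mathrm I_N)$] Under \eqref{eq:start}, every $N$-set
$\Gamma\subset q_0$ with $|\Gamma|\ge\mu$ is $N$-hit with probability at
least $p$.
\end{itemize}
For $N\le N_0$ this follows from Lemma \ref{lem:visits} with $E=\Gamma$.
Let $N>N_0$ and assume the statement for all smaller indices. Rescaling
$(\mathrm I_{N-j})$ gives:
\begin{itemize}
\item[$(*)$] Let $q$ have generation $j\in[1,N]$. From
$q^{(2)}\cup q^{(3)}$, with $Z\le\kappa4^{-j}$, every $N$-set of density
at least $\mu$ in $q$ is $N$-hit inside $q$ with probability at least
$p$.
\end{itemize}
Let $\Gamma$ be as in $(\mathrm I_N)$. Call a cube $q\subset q_0$ of
generation $N_0$ \emph{good} if $|\Gamma\cap q|\ge\frac\mu2|q|$. The good
cubes have total measure at least $\mu/2$.

\emph{One attempt.} Suppose that $q$ is good and that the process starts
in $q^{(3)}$ with $Z\le\kappa\eta^2$. We claim that it $N$-hits
$\Gamma\cap q$ with probability at least $p^2$. Such a hit necessarily
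occurs within time $4\eta^2$.

If $|\Gamma\cap q|\ge\mu|q|$, the claim follows from $(*)$. Otherwise let
$E'$ be given by Lemma \ref{lem:cover} for $\Gamma\cap q$. Since
$q^{(3)}=(q^{(1)})^{(2)}$, we can apply $(*)$ in either $q$ or $q^{(1)}$.
Thus $E'$ is $N$-hit with probability at least $p$. At that moment
$Z\le\kappa4^{-N}$, and $(t,Y_t)\in\tilde q^{(2)}$ for some
$\tilde q\subset q$ of generation at most $N$ in which $\Gamma$ has
density at least $\mu$. A second application of $(*)$, in $\tilde q$,
proves the claim.

\emph{Repeated attempts.} Let $E$ be the union of the cubes $q^{(3)}$
over all good $q$. It satisfies the hypotheses of Lemma \ref{lem:visits}.
Let $\sigma_1$ be the first time at which $(t,Y_t)\in E$ and
$Z_t\le\kappa\eta^2$, and let $\sigma_{i+1}$ be the first such time in
$[\sigma_i+4\eta^2,\infty)$. The lemma gives
$\Prob[\sigma_\ell<\infty]\ge2p$. Conditioning successively at the times
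$\sigma_i$ and using the claim, we get
\[
\Prob[\sigma_\ell<\infty,\ \Gamma\text{ is not $N$-hit}]
\le(1-p^2)^\ell\le p .
\]
This proves $(\mathrm I_N)$.

For compact $\Gamma$, let $\Gamma_N$ be the union of the subcubes of
$q_0$ of generation $N$ that meet $\Gamma$. The events that $\Gamma_N$ is
$N$-hit decrease with $N$ and have probability at least $p$. On their
intersection, compactness and continuity of the paths give a time at
which $(t,Y_t)\in\Gamma$ and $Z_t=0$.
\end{proof}

\section{Proof of Theorem \ref{thm:hit}}\label{sec:hit}

By scaling, take $r=1$. Define $I$ and $\hat x$ by \eqref{eq:hatx}, and
put $m=|I|$, $k=n-m$. The equations \eqref{eq:frozen} are decoupled, so
attainability passes from $I_0$ to its nonempty subsets. Take $p,\kappa$
and $\delta$ to be the least of the constants of Proposition
\ref{prop:stratum} over the finitely many possible index sets. In
particular, $\delta$ does not depend on $B$ or $\beta$. Choose
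$\varrho\in(0,1)$ and $\eps$ with
\[
\varrho(2B+\lambda)\le\delta,\qquad32C_0\varrho^2\le p/2,\qquad
\eps=\varrho\min\big(1/4,\sqrt{\kappa/n}\big).
\]
Let $\pi$ be the image of Lebesgue measure on $q_0$ under the map
$\Phi(v,y)=(3+\varrho^2(v+1),x)$, where
\[
x^i=0\ \ (i\in I),\qquad
\sqrt{x^j}=\sqrt{\hat x^j}+\tfrac\varrho2\big(y^j-\tfrac12\big)\ \ (j\notin I).
\]

Put $T=3-t$. By Proposition \ref{prop:tube}, with probability at least
$p_\eps$ we have $T<\tau_*$ and $X_T\in K(\hat x,\eps)$. Condition on the
past at $T$ on this event. For $v\ge-1$ and $s=T+\varrho^2(v+1)$, define
\[
\Xi^i_v=\varrho^{-2}X^i_s\ \ (i\in I),\qquad
Y^j_v=\tfrac12+\tfrac2\varrho\Big(\sqrt{X^j_s}-\sqrt{\hat x^j}\Big)\ \ (j\notin I).
\]
These processes satisfy \eqref{eq:start} with $t_0=-1$. Let $\tau$ be the
first time $s\ge T$ with $d(X_s,X_T)=1/4$. For $T\le s\le\tau$ we have
$s<\tau_*$ and $\sqrt{X_s^j}\ge1/2$ for $j\notin I$. By It\^o's formula,
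$(Y,\Xi)$ satisfies the conditions defining $\cP_\delta$ up to that time,
because the drift of $Y^j$ is
\[
\varrho\,\frac{4b^j_s-a^{jj}_s}{4\sqrt{X^j_s}},
\]
which is at most $\delta$ in absolute value.

After $\tau$, continue $(Y,\Xi)$ with zero drifts and an independent
Brownian motion, whose covariance is the identity in case (A) and
$\bar a$ in case (B). The resulting process lies in $\cP_\delta$. Since
$|\Phi^{-1}(\Gamma)|\ge1/3\ge\mu$, it hits $\Phi^{-1}(\Gamma)\times\{0\}$
with probability at least $p$. By Lemma \ref{lem:exit},
$\Prob[\tau\le T+2\varrho^2]\le32C_0\varrho^2\le p/2$. The theorem
follows with $\eps_0=p\,p_\eps/2$.\qed

\section{Proof of Theorems \ref{thm:sharp}(b) and \ref{thm:counter}}
\label{sec:counter}

\subsection{When the stratum is not attainable}

Put $a=\bar a$, $b^i=\bar b^i\mathbf 1_{\Sigma^c}$ for $i\in I$, and
$b^j=1$ for $j\notin I$. Off $\Sigma$, let $X$ solve the equation with
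these constant values of the coefficients. By comparison with the
solution of \eqref{eq:frozen} started at $0$, it never hits $\Sigma$. On
$\Sigma$, keep the coordinates in $I$ equal to zero and let the others
solve the same equations as before. Both $\Sigma$ and its complement are
invariant, and the process is strong Markov on each. It solves the
martingale problem for \eqref{eq:L}, and $\mathbf 1_\Sigma(X_t)$ is
constant in time. This proves Theorem \ref{thm:sharp}(b).\qed

\subsection{A multiscale Lyapunov function}

We shall steer a tangential coordinate so that it lies in a thin set
whenever the degenerate coordinate vanishes. The construction is in the
spirit of the singular parabolic measures of Fabes and Kenig \cite{FK}.
Fix $\theta\in(0,1)$ and let $\cA=x\partial_x^2+\theta\partial_x$. For a
large odd integer $L$ put
\[
\Lambda=\log L,\quad h(y)=1-8\cos2\pi y,\quad\phi=L^h,\quad
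P_N(y)=\prod_{0\le j<N}\phi(L^jy).
\]

\begin{lem}\label{lem:lyap}
Let $L$ be large in terms of $\theta$. For every $N\ge1$ there are
functions $g_N$ and $V_N$ on $[0,\infty)\times\R$, of period one in $y$,
such that $g_N$ is smooth, $\Lambda^{-3}\le g_N\le\Lambda^3$,
$g_N(0,\cdot)=\Lambda^{-3}$, $0\le V_N\in C^2_b$, and
\[
\cA V_N+g_N\partial_y^2V_N\le2,\qquad V_N(0,0)\le1,\qquad
V_N(0,y)\ge P_N(y).
\]
\end{lem}

\begin{proof}
The constants $c,C>0$ below depend only on $\theta$.

\emph{Step 1: one layer.} Let $\chi(x)=5-x^{1-\theta/2}$. On $(0,4]$ we
have $1\le\chi\le5$ and $\cA\chi\le-\frac\theta4x^{-\theta/2}$. Fix a
smooth function $\psi$ of period one with $1\le\psi\le2$ and
$\psi''\le-1$ on $[\frac16,\frac56]$. Fix a smooth cutoff
$0\le\zeta\le1$ with $\zeta=1$ on $[0,3]$ and $\zeta=0$ on $[4,\infty)$.
With $\gamma=10\Lambda$, put
\[
F_1=\chi(x)\phi(y),\quad F_2=(x-1)^{-\gamma}\psi(y),\quad
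F_0=(F_1^{-3}+F_2^{-3})^{-1/3},\quad F=\zeta(x)F_0,
\]
where $F_2^{-3}=0$ for $x\le1$, and $F=0$ for $x\ge4$. Then $F$ is $C^2$
for $x>0$, $0\le F\le5\phi$, and $F=F_1$ for $x\le1$. We claim that at
each point of $[1,4]\times\R$ one of the values $g=\Lambda^{\pm3}$
satisfies
\begin{equation}\label{eq:layer}
\cA F+gF_{yy}+\Lambda^{-2}(|F_y|+F)<L^{-5/2}.
\end{equation}
Let $w=F_2^{-3}/(F_1^{-3}+F_2^{-3})$. For $\partial=\partial_x$ or
$\partial_y$, differentiation gives
\begin{equation}\label{eq:mix}
\begin{aligned}
\frac{\partial F_0}{F_0}&=(1-w)\frac{\partial F_1}{F_1}
+w\frac{\partial F_2}{F_2},\\
\frac{\partial^2F_0}{F_0}&=(1-w)\frac{\partial^2F_1}{F_1}
+w\frac{\partial^2F_2}{F_2}
-4w(1-w)\Big(\partial\log\frac{F_1}{F_2}\Big)^2 .
\end{aligned}
\end{equation}
In particular $|F_y|\le C\Lambda F$ and $|F_{yy}|\le C\Lambda^2F$.

Suppose first that $1<x\le3$ and $w\le1/2$. Then
\[
\frac{\cA F_2}{F_2}\le\frac{x\gamma(\gamma+1)}{(x-1)^2},\qquad
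\partial_x\log\frac{F_1}{F_2}\ge\frac{\gamma-2}{x-1}.
\]
Since $2(\gamma-2)^2\ge\gamma(\gamma+1)$, \eqref{eq:mix} gives
$\cA F/F\le(1-w)\cA\chi/\chi\le-c$. This persists at $x=1$. With
$g=\Lambda^{-3}$, the left side of \eqref{eq:layer} is at most
$(-c+C/\Lambda)F<0$.

In the remaining cases $x\ge3$ or $F_2\le F_1\le L^{10}$. Either way
$x-1\ge1/e$, so $|\cA F|\le C\Lambda^2F_0$. If $x\ge3$ or
$\cos2\pi y\ge1/2$, then $F_0\le5L^{-3}$, and $g=\Lambda^{-3}$ works
again. Otherwise $x<3$, $w>1/2$, and $y\in[\frac16,\frac56]$ modulo one.
Then \eqref{eq:mix} gives
\[
F_{yy}/F\le(1-w)\big(\Lambda h''-\tfrac12\Lambda^2h'^2+C\big)-\tfrac14
\le-\tfrac14 .
\]
The last inequality holds for large $\Lambda$ because the only zero of
$h'$ in $[\frac16,\frac56]$ is $\frac12$, where $h''<0$. With
$g=\Lambda^3$, the left side of \eqref{eq:layer} is at most
$(C\Lambda^2-\Lambda^3/4)F<0$. This proves the claim.

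The set where $\Lambda^{-3}$ fails is compact in
$(1,4)\times(\R/\mathbb Z)$, and $\Lambda^3$ works on a neighborhood of
it. Since \eqref{eq:layer} is affine in $g$, a cutoff yields a smooth
periodic $g(x,y)\in[\Lambda^{-3},\Lambda^3]$ that satisfies
\eqref{eq:layer} and equals $\Lambda^{-3}$ for $x\notin(1,4)$.

\emph{Step 2: summing the layers.} Put $g_N(x,y)=g(L^{2j}x,L^jy)$ if
$L^{2j}x\in[1,4]$ for some $0\le j<N$, and $g_N=\Lambda^{-3}$ elsewhere.
Let
\[
\cG=\cA+g_N\partial_y^2,\qquad T_j=P_j(y)F(L^{2j}x,L^jy),\qquad
V=\sum_{0\le j<N}T_j .
\]
We have $|P_j'|\le C\Lambda L^{j-1}P_j$ and
$|P_j''|\le C\Lambda^2L^{2j-2}P_j$.

If $0<L^{2j}x\le1$, then $T_j=P_{j+1}(y)\chi(L^{2j}x)$, and
\begin{equation}\label{eq:below}
\cG T_j\le L^{2j}P_{j+1}
\Big(-\frac\theta4(L^{2j}x)^{-\theta/2}+C\Lambda^2g_N\Big)
\le-\frac\theta8L^{2j}P_{j+1}.
\end{equation}
Indeed, either $g_N=\Lambda^{-3}$, or $L^{2j}x\le4L^{-2}$, in which case
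$(L^{2j}x)^{-\theta/2}\ge L^\theta/2$ dominates $\Lambda^5$. If
$L^{2j}x\in[1,4]$, then \eqref{eq:layer} gives
\[
\cG T_j\le L^{2j}P_j\big(\cA F+gF_{yy}+C\Lambda^5L^{-1}(|F_y|+F)\big)
\le L^{2j-5/2}P_j .
\]
For $j\ge1$ this is absorbed by \eqref{eq:below} for $T_{j-1}$, and for
$j=0$ it is at most one. Since $T_j=0$ for $L^{2j}x\ge4$, we obtain
$\cG V\le1$ for $x>0$. Moreover $V(x,0)\le5\sum_{j\ge1}L^{-7j}\le1$, and
$V\ge P_N$ for $x\le L^{-2N}$.

Finally put $V_N(x,y)=V(x+\eps,y)$. The function $V_{xx}$ is bounded
below, $V_{yy}$ is bounded, and $g_N$ is uniformly continuous. Hence
$\cG V_N\le2$ if $\eps\le L^{-2N}$ is small enough.
\end{proof}

\subsection{Proof of Theorem \ref{thm:counter}}

The operators below have bounded continuous coefficients, and their
drifts are nonnegative in the degenerate directions. By Krylov's
selection theorem \cite[Section 12.2]{SV}, their martingale problems have
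strong Markov solutions, whose degenerate coordinates stay nonnegative.
We take $u_N(t,\cdot)=\E^{\,\cdot}\exp(-X^1_{1-t})$. To obtain the
setting of the theorem, add $1$ to each $y$-coordinate and stop the
process when it leaves $D$. Then $u_N$ satisfies (\textbf U) with $f=0$.
We use the function
\[
v(t,x)=(2-t)^{-\theta}e^{-x/(2-t)},
\]
which satisfies $\partial_tv+\cA v=0$, $v(1,x)=e^{-x}$ and
$v(0,0)=2^{-\theta}$. The constant $A>1$ will be large and independent of
$N$.

(a) Put $r=L^{-N/4}$ and
\[
W(x,y)=x+r^2V_N(x/r^2,y/r),\qquad\tilde g(x,y)=g_N(x/r^2,y/r).
\]
Then $\cA W+\tilde gW_{yy}\le3$ and $W(0,0)\le1$. Since $L$ is odd,
$P_N(y)P_N(y+\frac12)=L^{2N}$, so $W(0,y)W(0,y+r/2)\ge L^N$. For large
$N$ the closed sets
\[
\Sigma_1=\{(x,0,y):W(x,y)\le A\},\qquad
\Sigma_2=\{(0,x,y):W(x,y+r/2)\le A\}
\]
are therefore disjoint. Take a smooth $0\le\omega\le1$ that equals $1$
near $\Sigma_1$ and $0$ near $\Sigma_2$. Consider the operator
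\[
\sum_{i=1}^2(x^i\wedge A)\partial_{ii}+\theta\omega\partial_1
+\theta(1-\omega)\partial_2
+\big[\omega\,\tilde g(x^1,y)+(1-\omega)\,\tilde g(x^2,y+r/2)\big]\partial_y^2 .
\]
Start at $(0,0,0)$. As long as the process stays in the interior of
$\{\omega=1\}$, the coordinate $X^2$ is a nonnegative martingale started
at zero, so it vanishes. The process thus remains in $\Sigma_1$ until
$W(X^1,Y)$ reaches $A$. This happens by time $1$ with probability at most
$4/A$. It\^o's formula for $v$ gives
$u_N(0,(0,0,0))\le2^{-\theta}+4/A$.

By the symmetric argument, the process started at $(0,0,-r/2)$ has
$X^1_1=0$ with probability at least $1-4/A$. Hence
$u_N(0,(0,0,-r/2))\ge1-4/A$. Since $r\to0$, the sequence is not
equicontinuous if $A$ is large.

(b) Fix an integer $k>512\Lambda$, and put $n=k+1$ and
$W(x,y)=x+\sum_{i=1}^kV_N(x,y^i)$. Take a smooth $0\le b\le\theta$ that
equals $\theta$ on $\{W\le A\}$ and $0$ on $\{W\ge2A\}$. Consider the
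operator
\[
(x\wedge A)\partial_x^2+b\,\partial_x
+\sum_{i=1}^kg_N(x,y^i)\partial_{y^i}^2 .
\]
As in (a), $u_N(0,(0,0))\le2^{-\theta}+4k/A$, which is less than one for
large $A$. Started at $(0,y)$, the process stays on $\{x=0\}$ and $Y$ is
a Brownian motion with generator $\Lambda^{-3}\Delta$, until $Y$ hits
$G_N=\{y:W(0,y)\le2A\}$.

On the $L^{-N}$-neighborhood $G_N'$ of $G_N$, every coordinate satisfies
$\sum_{j<N}\cos(2\pi L^jy^i)\ge N/8-C$. Here and below the constants do
not depend on $N$. The Riesz product
$\prod_{j<N}(1+\frac1{16}\cos2\pi L^jy^i)$ has mean one. It is at least
$ce^{N/256}$ on $G'_N$, because $1+s\ge e^{s-s^2}$ for $|s|\le1/2$. Thus
$G_N'$ has measure at most $Ce^{-kN/256}$ in the unit torus.

After hitting $G_N$, the Brownian motion spends expected time at least
$cL^{-2N}$ in $G'_N$ during the next unit of time. Lebesgue measure on
the torus is invariant. So the probability of hitting $G_N$ by time $1$,
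averaged over the starting point, is at most $CL^{2N}e^{-kN/256}$, which
tends to zero. By Chebyshev's inequality there are points $y_N\to0$ from
which this probability tends to zero. Then $u_N(0,(0,y_N))\to1$, which
completes the proof.\qed

\section{Proof of Theorem \ref{thm:inv}}\label{sec:inv}

Let $(P_t)$ now denote the semigroup of $X$. For bounded Borel $\varphi$
and $T>0$, the function $P_{T-t}\varphi(x)$ satisfies (\textbf U) on
$[0,T)\times\R^n_+$ with $f=0$. The length of the time interval plays no
role in Section \ref{sec:main}, so $P_T\varphi$ is continuous.

Let $\mathsf m$ be an invariant probability measure, and choose $r$ with
$\mathsf m(K(0,r))>0$. After rescaling, Proposition \ref{prop:tube}
applies with $x_*=0$ and $I_0=\{1,\dots,n\}$, since it requires only
\eqref{eq:bounds}. It shows that $\Prob^x[X_{3r^2}\in K(0,\eps)]>0$ for
all $x\in K(0,r)$ and $\eps>0$. Hence
$0\in\operatorname{supp}\mathsf m$.

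Suppose that there are two different invariant probability measures. The
positive and negative parts of their difference are invariant. After
normalization we obtain invariant probability measures
$\mathsf m_1,\mathsf m_2$ and a Borel set $G$ with $\mathsf m_1(G)=1$ and
$\mathsf m_2(G)=0$. The continuous function $P_1\mathbf 1_G$ equals one
on $\operatorname{supp}\mathsf m_1$ and zero on
$\operatorname{supp}\mathsf m_2$. Both supports contain the origin, a
contradiction.\qed

\begin{thebibliography}{99}

\bibitem{ABBP} S.~R. Athreya, M.~T. Barlow, R.~F. Bass and E.~A. Perkins,
Degenerate stochastic differential equations and super-Markov chains,
\emph{Probab. Theory Related Fields} 123 (2002), 484--520.

\bibitem{BP} R.~F. Bass and E.~A. Perkins, Degenerate stochastic
differential equations with H\"older continuous coefficients and
super-Markov chains, \emph{Trans. Amer. Math. Soc.} 355 (2003), 373--405.

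\bibitem{DL} P. Daskalopoulos and K.-A. Lee, H\"older regularity of
solutions of degenerate elliptic and parabolic equations,
\emph{J. Funct. Anal.} 201 (2003), 341--379.

\bibitem{EM} C.~L. Epstein and R. Mazzeo, \emph{Degenerate Diffusion
Operators Arising in Population Biology}, Ann. of Math. Stud. 185,
Princeton University Press, 2013.

\bibitem{EP} C.~L. Epstein and C.~A. Pop, Boundary estimates for a
degenerate parabolic equation with partial Dirichlet boundary conditions,
arXiv:1608.02044.

\bibitem{FK} E.~B. Fabes and C.~E. Kenig, Examples of singular parabolic
measures and singular transition probability densities,
\emph{Duke Math. J.} 48 (1981), 845--856.

\bibitem{Kr1} N.~V. Krylov, On diffusion processes with drift in
$L_{d+1}$, arXiv:2102.11465.

\bibitem{Kr2} N.~V. Krylov, On diffusion processes with drift in $L_d$,
\emph{Probab. Theory Related Fields} 179 (2021); arXiv:2001.04950.

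\bibitem{KS} N.~V. Krylov and M.~V. Safonov, A certain property of
solutions of parabolic equations with measurable coefficients,
\emph{Math. USSR-Izv.} 16 (1981), 151--164.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and
Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{SV} D.~W. Stroock and S.~R.~S. Varadhan, \emph{Multidimensional
Diffusion Processes}, Springer, 1979.

\bibitem{YW} T. Yamada and S. Watanabe, On the uniqueness of solutions of
stochastic differential equations, \emph{J. Math. Kyoto Univ.} 11 (1971),
155--167.

\bibitem{ZD} F. Zhang and K. Du, Krylov--Safonov estimates for a
degenerate diffusion process, arXiv:1906.00656.

\end{thebibliography}
\end{document}
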